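\documentclass[twocolumn,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\LL}{{\cal L}}
\newcommand{\VV}{{\cal V}}
\newcommand{\RR}{{\cal R}}
\newcommand{\BB}{{\cal B}}
\newcommand{\JJ}{{\cal J}}
\newcommand{\MM}{{\cal M}}
\newcommand{\PP}{{\cal P}}
\newcommand{\DD}{{\cal D}}
\newcommand{\WW}{{\cal W}}
\newcommand{\EE}{{\cal E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Universal Lindbladian Simulation without Residual Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system coupled to rapidly damped qubits can imitate any Lindblad equation, but the known protocols become exact only as the qubit lifetime $\tau$ tends to zero. We show that this limit is unnecessary. For every finite-dimensional Lindbladian, one damped qubit, a finite undamped memory and a time-independent Hamiltonian of norm $O(1/\tau)$ reproduce the target evolution, from a product state, with diamond-norm error at most $C\tau e^{-ct/\tau}$ for all $t\ge0$. The whole error is thus an initial transient. A second construction, with universal constants, needs couplings that grow only logarithmically with the duration and the inverse error. We prove that the logarithmic dependence on the error is optimal, and illustrate the results with collective decoherence.
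\end{abstract}
\maketitle

Engineered dissipation can prepare entangled states \cite{Kraus}, protect quantum memories \cite{PCC} and carry out computations \cite{VWC}. Each task calls for particular Lindblad operators, whereas a laboratory typically offers adjustable Hamiltonians and simple decay. It is therefore important to know how accurately, and at what cost, the latter can be converted into the former.

The standard conversion couples each Lindblad operator to its own rapidly damped qubit \cite{VWC,PCC}. Zanardi, Marshall and Campos Venuti \cite{ZMC} proved that it yields any Lindbladian, with an error $O(\sqrt\tau)$ on bounded time intervals, where $\tau$ is the qubit lifetime. The best general bound we know for the reduced dynamics is due to Kashyap \emph{et al.} \cite{Kashyap}. For a fixed target it reads $O(\tau(1+t))$, and these authors also obtain size-independent bounds for local observables. Accuracy $\epsilon$ at time $t$ then calls for damping rates of order $(1+t)/\epsilon$. Corrections to the effective generator can be computed order by order \cite{Azouit}, but they need not preserve the Lindblad form \cite{Tokieda,Grigoletto}, so it is not clear that they can be cancelled.

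Better precision is available with other resources. Gate sequences with resets or feedback are universal \cite{LloydViola}, and reach high order \cite{DingLiLin} or polylogarithmic cost in $1/\epsilon$ \cite{CleveWang,Chen,Trivedi}. For Hamiltonian targets, classical extrapolation allows polylogarithmic interaction strengths \cite{Harley}. None of these methods gives a static device whose state follows the target in real time. Moreover, regular Hamiltonian couplings cannot produce exact Markovian decay from $t=0$ onwards \cite{Dive,vomEnde,Nakabayashi}.

In this paper we show that this short-time obstruction is the only one. If the damped qubit is supplemented by a finite memory, every other error can be cancelled exactly at finite $\tau$. One damped qubit suffices, however many Lindblad operators the target has. We then give a version with universal constants and a lower bound on the required strength.

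{\em Preliminaries.--}
The system $S$ has Hilbert space $\CC^d$, and the target is
\begin{equation}
\LL(\rho)=G\rho+\rho G^\dagger+\sum_jL_j\rho L_j^\dagger ,
\end{equation}
with $G=-iH-\frac12\sum_jL_j^\dagger L_j$. We put $\gamma:=2\|G\|+\|\sum_jL_j^\dagger L_j\|$, so that $\|\LL\|_\diamond\le\gamma$, and write $\Ad_A(X):=AXA^\dagger$.

A \emph{simulator} consists of $S$, a finite-dimensional memory and $r$ qubits, with the time-independent generator
\begin{equation}
\LL_{\rm sim}=-i[K,\bullet]+\frac1\tau\sum_{j=1}^r\Big(\sigma_j^-\bullet\sigma_j^+-\tfrac12\{\sigma_j^+\sigma_j^-,\bullet\}\Big).
\end{equation}
The memory starts in a fixed pure state and the qubits start in their ground state. We denote by $\EE_t$ the resulting channel on $S$. The \emph{error} is $\epsilon(t):=\|\EE_t-e^{t\LL}\|_\diamond$ and the \emph{strength} is $\Lambda:=\|K\|+r/\tau$. The protocol of \cite{ZMC} is a simulator with trivial memory.

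It is easier to design the dynamics on an abstract space and to identify $S$ afterwards. Let $\VV$ be a finite-dimensional Hilbert space with a Lindbladian $\LL_\VV=F\bullet+\bullet F^\dagger+\JJ$, where $\JJ=\sum_{j=1}^r\Ad_{c_j}$. Let $I:\CC^d\to\VV$ be an isometry and let $\RR$, the \emph{readout}, be a channel from $\VV$ to $S$.

\noindent{\bf Proposition 1:} Suppose that {\bf a)} $c_ic_j=0$ and $c_jI=0$ for all $i,j$, {\bf b)} $\RR\,\Ad_I=\id$, and {\bf c)} $\RR-\tau\RR\JJ$ is completely positive (CP). Then there is a simulator with $r$ qubits of lifetime $\tau$, memory dimension $d\dim\VV$ and $\|K\|\le2\|F\|+1/\tau$, such that
\begin{equation}
\EE_t=\RR\,e^{t\LL_\VV}\Ad_I\qquad(t\ge0).
\end{equation}

{\em Proof.--} See Appendix A. $\hfill\Box$

No separation of time scales is involved in this statement.

{\em Exact Lindbladian simulation.--}
We can now state the main result.

\noindent{\bf Proposition 2:} For every Lindbladian $\LL$ on $\CC^d$ there are a finite memory dimension and constants $C,c,\tau_0>0$ with the following property. For each $\tau\le\tau_0$ there is a simulator with this memory, one damped qubit of lifetime $\tau$ and $\|K\|\le C/\tau$, such that
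\begin{equation}
\|\EE_t-e^{t\LL}\|_\diamond\le C\,\tau\,e^{-ct/\tau}\quad\text{for all }t\ge0 .
\label{main}
\end{equation}

{\em Proof.--} See Appendix B. $\hfill\Box$

The mechanism is as follows. We take $\VV$ to be a finite-dimensional space of wave functions $f(x)\in\CC^d$, where $x\ge0$ is the time left before the qubit next decays. Between decays $f$ is translated, $F=\partial_x$. A decay replaces $f$ by $A(\cdot)f(0)$, where $A(x)$ is a matrix-valued pulse with $A(0)=0$. Describing a dissipative evolution by shifts of its future output is a classical device \cite{NagyFoias}. The new step is to choose the pulse so that
\begin{equation}
\int_0^\infty e^{-x\LL}\,\Ad_{A(x)}\,dx=\id .
\label{pulse}
\end{equation}
An integration by parts then shows that, for any $\delta$, the map
\begin{equation}
\BB(|f\rangle\langle f|)=\int_0^\infty e^{(\delta-x)\LL}\big(f(x)f(x)^\dagger\big)\,dx
\end{equation}
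obeys $\BB\LL_\VV=\LL\BB$ exactly. Although $\BB$ contains backward evolution, it is an admissible readout when the pulses are short compared with $\delta$. A longer starting pulse, used once, connects the initial product state to this regime. The only error comes from the event that the qubit has not yet decayed.

{\em Remarks:}
{\bf i)} Nothing is assumed about $\LL$. It may have many steady states, dark states or persistent oscillations.
{\bf ii)} The simulator has an invariant subspace on which the marginal of $S$ obeys $\dot\rho=\LL\rho$ exactly. It enters this subspace at the first decay.
{\bf iii)} Hardware of unit strength must run for a time $\Lambda t$. For a fixed target and $t\ge1$, Eq.~(\ref{main}) gives accuracy $\epsilon$ at time $t$, and at all later times, with $\Lambda t=O(t+\log(1/\epsilon))$. The run time in \cite{Kashyap} is of order $t^2/\epsilon$. The related lower bound in \cite{CleveWang} assumes that the ancilla is completely reset between steps, whereas our memory stays correlated with $S$.
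{\bf iv)} There is a price relative to \cite{ZMC,Kashyap}: the memory is undamped, and $K$ is in general not few-body. If each of $m$ memory qubits decays with lifetime $\tau_M$, Duhamel's formula adds at most $2mt/\tau_M$ to the error.

{\em Uniform and optimal resource bounds.--}
The constants in Proposition 2 depend on $\LL$, and we do not estimate them. If an exponentially small residual error is accepted, they can be made universal.

\noindent{\bf Proposition 3:} There is a universal constant $C$ such that, for every $\LL$, $0<t_0\le T$ and $0<\epsilon\le1/2$, some simulator with two damped qubits and strength at most
\begin{equation}
\Lambda_0=C\Big(\gamma+\frac1{t_0}\log\frac{dT}{t_0\epsilon}\Big)
\label{uniform}
\end{equation}
has $\epsilon(t)\le\epsilon$ on $[t_0,T]$ and $\epsilon(t)\le\epsilon+C\gamma t_0$ on $[0,t_0]$. Its memory consists of $O(\log(d\Lambda_0t_0))$ qubits.

{\em Proof.--} See Appendix C. $\hfill\Box$

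The proof combines a Gaussian clock state, as in \cite{WSO}, with a dissipative timer, as in \cite{KWE}. Its readout supplies whatever evolution is missing at the measured clock position, so the spread of the clock causes no error.

For the converse, define $\mu:=\max_\psi\sum_j(\|L_j\psi\|^2-|\langle\psi|L_j|\psi\rangle|^2)$, where $\psi$ runs over unit vectors. This number is positive unless $\LL$ is purely Hamiltonian.

\noindent{\bf Proposition 4:} Let $\mu>0$. There is a universal $c>0$ such that the following holds for all simulators, whatever their size.
{\bf a)} Fix $t_0>0$. If $\epsilon$ is small enough, depending on $\LL$ and $t_0$, then error at most $\epsilon$ on $[t_0,2t_0]$ requires $\Lambda\ge c\,t_0^{-1}\log(1/\epsilon)$.
{\bf b)} If $\Lambda\ge\gamma$, then error at most $\epsilon\le1/2$ at all $t\ge0$ requires $\epsilon\log(1/\epsilon)\ge c\mu/\Lambda$.

{\em Proof.--} See Appendix D. $\hfill\Box$

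The least strength that keeps a given dissipative target within $\epsilon$ at all times after a fixed $t_0$ is therefore $\Theta(\log(1/\epsilon))$. Likewise, the exponent in (\ref{main}) is optimal up to a target-dependent constant, and the prefactor $\tau$ is optimal up to a logarithm.

{\em Simulating collective decoherence.--}
We return to the examples of \cite{ZMC}. Collective damping of $N_s$ spins has $L=\sqrt{\gamma_0}\,S^-$ and $\gamma=O(\gamma_0N_s^2)$. The general bound of \cite{Kashyap} calls for a damping rate of order $\gamma(1+\gamma T)/\epsilon$. On $[t_0,T]$, Proposition 3 needs only the strength $O(\gamma+t_0^{-1}[N_s+\log(T/t_0\epsilon)])$.

For collective dephasing, $L=\sqrt{\gamma_0}\,S^x$, the cancellation behind (\ref{pulse}) can be seen in closed form if four decay channels are allowed. Here $e^{-x\LL}\Ad_{e^{xG}}=e^{-x\Ad_L}$. For $\lambda>\|L\|^2$ and $j=0,\dots,3$, take
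\begin{equation}
A_j(x)=\Big[\tfrac12\tbinom3j\lambda^{3-j}\Big]^{1/2}x\,e^{-\lambda x/2}e^{xG}L^j .
\end{equation}
Summed over $j$, the left side of (\ref{pulse}) is $(\lambda+\Ad_L)^3\int_0^\infty\frac{x^2}2e^{-x(\lambda+\Ad_L)}dx=\id$. The powers $L^2$ and $L^3$ account for the jumps that the target makes between two decays.

{\em Conclusions.--}
Static couplings to one decaying qubit and a finite memory realize every finite-dimensional Lindblad equation exactly, apart from an unavoidable initial transient. The strength needed for a given accuracy after this transient falls from polynomial to logarithmic, which is optimal. We leave open whether exactness survives when every ancilla is rapidly damped, and whether $K$ can be made geometrically local for lattice targets.

\onecolumngrid
\appendix

\section{Appendix A: Proof of Proposition 1}

Put $\RR_0=\RR-\tau\RR\JJ$. Since $\JJ^2=0$, we have $\RR=\RR_0+\tau\RR_0\JJ$. Let $V_0$, from $\VV$ to system and memory, be a Stinespring operator of the CP map $\RR_0$. A memory of dimension $d\dim\VV$ suffices. With $|{\rm g}\rangle$ the ground state of the qubits, define
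\[
V=V_0\otimes|{\rm g}\rangle+\sqrt\tau\sum_jV_0c_j\otimes\sigma_j^+|{\rm g}\rangle .
\]
Tracing the ancillas out of $\Ad_V$ gives $\RR$, so $V$ is an isometry. By a), $\sigma_j^-V=\sqrt\tau\,Vc_j$.

Let $\hat n=\sum_j\sigma_j^+\sigma_j^-$ and $Z=i(VF+\hat nV/2\tau)$. The operator $V^\dagger Z=i(F+\frac12\sum_jc_j^\dagger c_j)$ is Hermitian, because $\LL_\VV$ generates a trace-preserving semigroup. Hence
\[
K:=ZV^\dagger+VZ^\dagger-V(Z^\dagger V)V^\dagger=ZV^\dagger+VZ^\dagger(\one-VV^\dagger)
\]
is Hermitian, $KV=Z$, and $\|K\|\le2\|Z\|\le2\|F\|+1/\tau$. It follows that $(-iK-\hat n/2\tau)V=VF$, and so $\LL_{\rm sim}\Ad_V=\Ad_V\LL_\VV$.

Finally, $VI=V_0I\otimes|{\rm g}\rangle$ dilates the identity channel by b). Thus $VI\psi=\psi\otimes m_0\otimes|{\rm g}\rangle$ for a fixed unit vector $m_0$, which we take as the initial state of the memory. $\hfill\Box$

\section{Appendix B: Proof of Proposition 2}

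Choose units with $\gamma\le1$. For $0<\delta\le1$ we then measure time in units of $\delta$. That is, we replace $G,L_j,\LL$ by $\delta G,\sqrt\delta L_j,\delta\LL$ and keep the same symbols. For all small $\delta$ we shall construct a simulator with a fixed memory, a fixed lifetime $\tau_*$, $\|K\|=O(1)$ and $\epsilon(t)=O(\delta e^{-t})$. Restoring the units gives (\ref{main}) with $\tau=\tau_*\delta$. Implied constants depend on the target but never on $\delta$ or $t$.

\medskip
{\em 1. Coordinates that are regular as $\delta\to0$.--}
We use a graded rescaling of the kind familiar from hypoelliptic operators \cite{RS}. On pairs $u=(u_e,u_o)$ of $d\times d$ matrices define
\[
m_ju=(L_ju_o,\,L_ju_e),\qquad Du=([G,u_e],\,[G,u_o]).
\]
A \emph{word} is a product of these maps applied to $(\one,0)$. Its \emph{weight} is the number of factors $m_j$ plus twice the number of factors $D$. Go through the words in order of increasing weight, and keep each word that is linearly independent of those already kept. This gives a basis $|0\rangle=(\one,0),|1\rangle,\dots,|n-1\rangle$ of their span, with weights $k_i$. The selection does not depend on $\delta$, since rescaling multiplies a word of weight $k$ by $\delta^{k/2}$. We declare this basis orthonormal and identify the span with $\CC^n$.

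The vector $m_j|i\rangle$ is a combination of basis words of weight at most $k_i+1$. Each nonzero element $\langle l|m_j|i\rangle$ is therefore a constant times $\delta^{(k_i+1-k_l)/2}$, with a nonnegative exponent. The same holds for $D$, with $k_i+2$ in place of $k_i+1$. So the matrices $m_j$ and $D$ extend continuously to $\delta=0$, and so do
\[
\MM(X):=DX+XD^\dagger+\sum_jm_jXm_j^\dagger,\qquad P(s):=e^{s\MM}(|0\rangle\langle0|).
\]
The product that defines the $i$th basis word maps $|0\rangle$ to $|i\rangle$ for all $\delta>0$, and hence also at $\delta=0$.

We claim that $P(1)>0$ for every $\delta\in[0,1]$. Suppose $\langle y|P(1)|y\rangle=0$. By the Dyson series and $D|0\rangle=0$, the vector $y$ is orthogonal to $|0\rangle$ and to all $e^{s_kD}m_{j_k}\cdots e^{s_1D}m_{j_1}|0\rangle$ with $s_i>0$ and $\sum_is_i<1$. Taking Taylor coefficients in the $s_i$ shows that $y$ is orthogonal to every word, so $y=0$. By compactness, $P(1)$ is bounded below uniformly in $\delta$.

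For $\delta>0$, associate with $u\in\CC^n$ the matrices $u^\pm=u_e\pm u_o$. Define $[uv^\dagger]_\pm(\rho)=u^\pm\rho\,v^{\pm\dagger}$ and extend linearly. From $(m_ju)^\pm=\pm L_ju^\pm$ and $(Du)^\pm=[G,u^\pm]$ we get $[\MM X]_\pm=\LL\circ[X]_\pm-[X]_\pm\circ(G\bullet+\bullet G^\dagger)$. Therefore
\begin{equation}
e^{s\LL}\,[X]_\pm\,\Ad_{e^{-sG}}=[e^{s\MM}X]_\pm\quad(s\in\mathbb R),\qquad [\,|0\rangle\langle0|\,]_\pm=\id .
\label{dict}
\end{equation}

\medskip
{\em 2. Exact solutions of the pulse equation.--}
Let $\nu=1+\max_{\delta\in[0,1]}(\|\MM\|+2\|D\|)$ and $\|\alpha\|_\nu^2=\int_0^\infty e^{\nu x}|\alpha(x)|^2dx$.

\noindent{\bf Lemma.} Let $b\in\{0,1\}$. There are $\eta>0$, vectors $u_i\in\CC^n$ and scalar functions $\chi_i$ with $\|\chi_i\|_\nu<\infty$, for $1\le i\le n^2$, with the following property. If $0<\delta\le\eta$ and $\|\alpha_i-\chi_i\|_\nu\le\eta$ for all $i$, then there is $w\in[\frac12,\frac32]^{n^2}$ such that $p=\sum_i\sqrt{w_i}\,\alpha_iu_i$ satisfies, for both signs,
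\begin{equation}
\int_0^\infty e^{(b-x)\LL}\,\Ad_{e^{xG}p^\pm(x)e^{-bG}}\,dx=\id .
\label{lemma}
\end{equation}

{\em Proof.} We have $e^{xG}p^\pm e^{-bG}=(e^{xD}p)^\pm e^{(x-b)G}$. By (\ref{dict}), the left side of (\ref{lemma}) is $[Z_\delta(p)]_\pm$, where
\[
Z_\delta(p)=\int_0^\infty e^{(b-x)\MM}\big(e^{xD}p(x)p(x)^\dagger e^{xD^\dagger}\big)\,dx .
\]
It suffices to solve $Z_\delta(p)=|0\rangle\langle0|$. By the choice of $\nu$, the Hermitian matrix $Z_\delta(p)$ is uniformly continuous in $(\delta,p)$ for $\delta\in[0,1]$ and $p$ in any $\|\cdot\|_\nu$-bounded set.

Work first at $\delta=0$. Choose vectors $y_i$ such that the $n^2$ matrices $y_iy_i^\dagger$ form a basis of the Hermitian matrices and sum to $P(1)$. To obtain them, take any basis of rank-one projectors, with sum $\Sigma>0$, and conjugate it by $P(1)^{1/2}\Sigma^{-1/2}$. The matrices $B_i=e^{-\MM}(y_iy_i^\dagger)$ then form a basis and sum to $|0\rangle\langle0|$. Put $u_i=e^{-(b+1)D}y_i$, and let the $\chi_i$ be $L^2$-normalized indicators of disjoint intervals close to $x=b+1$. As the intervals shrink to this point, $Z_0(\sum_i\sqrt{w_i}\chi_iu_i)\to\sum_iw_iB_i$, uniformly for $w$ in the cube.

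Fix such intervals close enough to $b+1$, and then $\eta$ small enough. For all admissible $\delta$ and $\alpha_i$ we get $Z_\delta(p)=\sum_i(w_i+r_i(w))B_i$, with $r_i$ real, continuous and at most $1/2$ in modulus. By Brouwer's theorem, the map $w_i\mapsto1-r_i(w)$ has a fixed point in the cube. There $Z_\delta(p)=\sum_iB_i=|0\rangle\langle0|$. $\hfill\Box$

Take the same $\eta$ for both values of $b$. By completeness of the generalized Laguerre polynomials, we can fix $N$ and, for each $b$, functions $\alpha_i^{(b)}\in{\rm span}\{x^ke^{-\nu x}:1\le k\le N\}$ within $\eta/2$ of the corresponding $\chi_i$.

\medskip
{\em 3. The running pulse.--}
Let $0<\theta<1$ be a small constant, put $\lambda=\nu/\theta$, and define
\[
\PP_0={\rm span}\{x^ke^{-\lambda x}:0\le k\le N\},\qquad
\PP={\rm span}\{x^ke^{-\nu x},\,x^ke^{-\lambda x}:0\le k<d^2(N+1)\}.
\]
Both spaces are closed under differentiation, and $\PP_0\subset\PP$. Apply the Lemma to the $\alpha_i^{(0)}$, with $b=0$ and with $\theta\delta$ in place of $\delta$. Rescale the resulting pulse $A'$ to $A(x)=\theta^{-1/2}A'(x/\theta)$. Then $A$ satisfies (\ref{pulse}), $A(0)=0$, and the entries of $e^{-xG}A(x)$ lie in $\PP_0$. Taking the trace in (\ref{pulse}) gives $\int A^\dagger A\,dx=\one$.

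Let $\xi(x)$ be the column formed by an orthonormal basis of $\PP_0\subset L^2(\mathbb R_+)$. We can take $\xi(x)=\theta^{-1/2}\tilde\xi(x/\theta)$, with $\tilde\xi$ independent of $\theta$. By dominated convergence, $\int P(1-\theta y)\otimes\tilde\xi(y)\tilde\xi(y)^\dagger dy\to P(1)\otimes\one$ as $\theta\to0$, uniformly in $\delta$. Since $P(1)$ is uniformly positive, for small $\theta$ we have
\begin{equation}
\int_0^\infty P(1-x)\otimes\xi(x)\xi(x)^\dagger\,dx\ \ge\ \tfrac12\,P(1)\otimes\one .
\label{pos}
\end{equation}

\medskip
{\em 4. The starting pulse.--}
This pulse will have to be orthogonal to all running states. Let $g_1,\dots,g_{d^2}$ be the eigenvalues, with multiplicity, of $X\mapsto G^\dagger X+XG$. They satisfy $|g_a|\le1$. Define $\alpha_i$ through its Laplace transform,
\[
\hat\alpha_i(z)=\hat\alpha_i^{(1)}(z)\prod_{a=1}^{d^2}\Big(\frac{\lambda-\bar g_a-z}{\lambda+z}\Big)^{N+1}.
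\]
Then $\alpha_i\in\PP$, and $\alpha_i(0)=0$ because $\hat\alpha_i(z)=O(z^{-2})$. The entries of $e^{xG^\dagger}e^{xG}$ are combinations of functions $x^ke^{g_ax}$, with $k$ smaller than the multiplicity of $g_a$. The zeros of $\hat\alpha_i$ at $\lambda-\bar g_a$ therefore give
\begin{equation}
\int_0^\infty\overline{\alpha_i(x)}\,e^{xG^\dagger}e^{xG}\,q(x)\,dx=0\qquad(q\in\PP_0).
\label{orth}
\end{equation}
On the line ${\rm Re}\,z=-\nu/2$, each fraction in the product has modulus at most $5$. It tends to $1$ pointwise as $\theta\to0$, uniformly in $\delta$. Plancherel's theorem and dominated convergence give $\|\alpha_i-\alpha_i^{(1)}\|_\nu\le\eta/2$ for small $\theta$. We now fix $\theta$, independently of $\delta$, so that this bound and (\ref{pos}) both hold.

Apply the Lemma with $b=1$ to these $\alpha_i$. With the resulting $p=(p_e,p_o)$ and a spectator space $\Gamma=\CC^2$, set
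\[
I(x)=e^{xG}p_e(x)e^{-G}\otimes|e\rangle+e^{xG}p_o(x)e^{-G}\otimes|o\rangle .
\]
Averaging (\ref{lemma}) over the two signs gives
\begin{equation}
\int_0^\infty e^{(1-x)\LL}\,\Tr_\Gamma\Ad_{I(x)}\,dx=\id .
\label{start}
\end{equation}
In particular, $I$ is an isometry from $\CC^d$ into $L^2(\mathbb R_+;\CC^d\otimes\Gamma)$. Words of odd weight have $u_e=0$, words of even weight have $u_o=0$, and only $|0\rangle$ has weight zero. With $\alpha=\langle0|p\rangle\in\PP$, it follows that
\begin{equation}
p_e=\alpha\one+O(\delta),\qquad p_o=O(\sqrt\delta),\qquad\alpha=O(1).
\label{parity}
\end{equation}

\medskip
{\em 5. The simulator.--}
Let $\VV=\{e^{xG}q(x):q\in\PP\otimes\CC^d\otimes\Gamma\}$, with the $L^2$ inner product. Define $\VV_0\subset\VV$ in the same way from $\PP_0$. We call $q$ the \emph{coordinates} of a vector. In coordinates, the Gram matrix is $\one+O(\delta)$ and acts trivially on $\Gamma$. Put
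\[
F=\partial_x,\qquad (cf)(x)=(A(x)\otimes\one_\Gamma)f(0).
\]
Then $2\,{\rm Re}\langle f,Ff\rangle=-|f(0)|^2=-\|cf\|^2$, so $F$ and $c$ define a Lindbladian $\LL_\VV$. Moreover $\|F\|=O(1)$, $c^2=0$, $cI=0$, $F\VV_0\subset\VV_0$ and $c\VV\subset\VV_0$. By (\ref{orth}), the range of $I$ is orthogonal to $\VV_0$.

On all of $\VV$, define the trace-preserving linear map
\[
\BB(|f\rangle\langle f'|)=\int_0^\infty e^{(1-x)\LL}\big(\Tr_\Gamma f(x)f'(x)^\dagger\big)\,dx .
\]
By (\ref{pulse}), $\BB\JJ(|f\rangle\langle f'|)=e^{\LL}(\Tr_\Gamma f(0)f'(0)^\dagger)$. This cancels the boundary term that arises when $\BB(F\bullet+\bullet F^\dagger)$ is integrated by parts. Together with (\ref{start}), we obtain
\begin{equation}
\BB\LL_\VV=\LL\BB,\qquad\BB\,\Ad_I=\id .
\label{inter}
\end{equation}

Fix $\tau_*>0$ such that $\tau_*|q(0)|^2\le\frac12\|q\|^2$ for all $q\in\PP$. We claim that $\BB_0:=\BB-\tau_*\BB\JJ$ is CP on $\VV_0$. By (\ref{dict}), $e^{(1-x)\LL}\Ad_{e^{xG}}=[P(1-x)]_+\Ad_{e^G}$. For $f=e^{xG}\sum_k\xi_k(x)\psi_k$, put $E_{ik}f=|i\rangle^+e^G\psi_k$. Then, on $\VV_0$,
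\[
\BB_0(X)=\sum_{i,k,l,k'}\Omega_{ik,lk'}\,\Tr_\Gamma E_{ik}XE_{lk'}^\dagger,\qquad
\Omega=\int_0^\infty P(1-x)\otimes\xi(x)\xi(x)^\dagger dx-\tau_*P(1)\otimes\xi(0)\xi(0)^\dagger .
\]
Since $\tau_*\xi(0)\xi(0)^\dagger\le\frac12$, Eq.~(\ref{pos}) gives $\Omega\ge0$. This proves the claim.

We now extend $\BB_0$ from $\VV_0$ to a CP map on $\VV$. For small $\delta$, the form $\|f\|_Q^2=\|f\|^2-\tau_*|f(0)|^2$ is positive definite. Indeed, its matrix in coordinates is $Q=(Q_0\otimes\one+O(\delta))\otimes\one_\Gamma$, where $Q_0\ge\frac12$ acts on $\PP$. Because $I(0)=0$, the range of $I$ is also $Q$-orthogonal to $\VV_0$, and $II^\dagger$ is the $Q$-orthogonal projection onto it. Let $\Pi_0$ be the $Q$-orthogonal projection onto $\VV_0$ and let $\Pi_1=\one-II^\dagger-\Pi_0$. In coordinates, let $\BB_1(X)=\Tr_{\PP\otimes\Gamma}(Q^{1/2}XQ^{1/2})$. Define
\[
\RR_0=\Ad_{I^\dagger}+\BB_0\Ad_{\Pi_0}+\BB_1\Ad_{\Pi_1},\qquad\RR=\RR_0+\tau_*\RR_0\JJ .
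\]
The map $\RR_0$ is CP and $\Tr\,\RR_0(|f\rangle\langle f|)=\|f\|_Q^2$. Since $\|cf\|_Q^2=|f(0)|^2$, the map $\RR$ is a channel. Also $\RR\,\Ad_I=\id$ and $\RR-\tau_*\RR\JJ=\RR_0$. Proposition 1 therefore gives a simulator with one qubit of lifetime $\tau_*$, with $\|K\|=O(1)$, and with memory dimension $2d^2\dim\PP$.

\medskip
{\em 6. The error.--}
By construction, $\RR=\BB$ on operators supported on $\VV_0$. Let $I_t=e^{tF}I=I(\cdot+t)$. In the Dyson series of $e^{t\LL_\VV}\Ad_I$, the term without jumps is $\Ad_{I_t}$, and every other term is supported on $\VV_0$. Proposition 1 and (\ref{inter}) give the identity
\begin{equation}
\EE_t-e^{t\LL}=(\RR-\BB)\,\Ad_{I_t}.
\label{identity}
\end{equation}
This already decays exponentially in $t$. It remains to extract the factor $\delta$.

Call a map $y:\CC^d\to\VV$ \emph{regular} if in coordinates
\[
e^{t/2}y=(\beta\otimes\one+O(\delta))\otimes|e\rangle+O(\sqrt\delta)\otimes|o\rangle,\qquad\beta\in\PP,\quad\beta=O(1).
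\]
The map $I_t$ is regular. This follows from (\ref{parity}), from $\|e^{tG}-\one\|\le\delta t$, and from the fact that translation by $t$ on $\PP$ has norm at most a polynomial in $t$ times $e^{-t}$. Consequently $I^\dagger I_t$ is a scalar of size $O(e^{-t/2})$ plus $O(\delta e^{-t/2})$, and $II^\dagger I_t$ is regular. In coordinates, $\Pi_0$ acts trivially on $\Gamma$ and is within $O(\delta)$ of an operator on $\PP$ alone. Hence $\Pi_0I_t$ and $\Pi_1I_t$ are regular too.

Each of the maps $\BB$, $\BB_0$, $\BB_1$ and $\RR_0\JJ=\BB\JJ$ consists of $\Tr_\Gamma$ followed by a map within $O(\delta)$ of $X\mapsto\Tr_\PP[(W\otimes\one)X]$, for some fixed $W$. The trace over $\Gamma$ removes the cross terms of order $\sqrt\delta$. So composing any of these maps with $\Ad_y$, for regular $y$, gives a multiple of $\id$ plus $O(\delta e^{-t})$. The map $\Ad_{I^\dagger I_t}$ has the same form, and therefore so does (\ref{identity}). Since (\ref{identity}) is a difference of channels, its output is traceless, and the multiple of $\id$ must itself be $O(\delta e^{-t})$. Thus $\epsilon(t)=O(\delta e^{-t})$. $\hfill\Box$

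\section{Appendix C: Proof of Proposition 3}

Use $t_0$ as the unit of time. Let $N$ be an integer with $N\ge32\gamma$ and $N\ge C_0\log(2d)$, where $C_0$ is large. All constants in this appendix are universal.

\medskip
{\em 1. A band-limited dilation.--}
We use the standard Fock-space dilation \cite{HP}, rescaled to the unit interval. For ${\rm Re}\,z>0$, let $Y(z):\CC^d\to\CC^d\otimes{\cal F}$ have the $k$-particle components
\[
z^{k/2}e^{z(1-t_k)G}L_{j_k}e^{z(t_k-t_{k-1})G}\cdots L_{j_1}e^{zt_1G},\qquad0<t_1<\dots<t_k<1,
\]
and the vacuum component $e^{zG}$. It is holomorphic, and summing over $k$ gives $\|Y(z)\|\le e^{\gamma|z|/2}$. By the Dyson series, $\Tr_{\cal F}\Ad_{Y(x)}=e^{x\LL}$ for $x>0$.

Regard $(-8,1]$ as a circle. Let $\phi(x)=Ze^{-N(x-1/2)^2}$ on $[\frac14,\frac34]$ and $\phi=0$ elsewhere, normalized in $L^2$, so that $Z=O(N^{1/4})$. Then $g=\phi Y$ is an isometry from $\CC^d$ to $L^2((-8,1];\CC^d\otimes{\cal F})$. To bound its Fourier coefficients, replace $[\frac14,\frac34]$ by the other three sides of a rectangle of height $\frac18$, on the side where $e^{-i\omega z}$ decays. For $|\omega|\ge N$ this gives
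\[
\Big\|\int g(x)e^{-i\omega x}dx\Big\|\le Ze^{\gamma/2}\Big(\tfrac12e^{N/64-|\omega|/8}+\frac2{|\omega|}e^{-3N/64}\Big)=O\Big(\frac{Ze^{-N/32}}{|\omega|}\Big).
\]
Let $\Pi$ project onto the frequencies $|\omega|\le N$. By Parseval's identity, $\|(\one-\Pi)g\|=O(e^{-N/32})$. Hence the isometry $\tilde g=\Pi g(g^\dagger\Pi g)^{-1/2}$ is within $O(e^{-N/32})$ of $g$. The Fourier components of the vectors $\tilde g\psi$ span a space $\WW$ of dimension $O(dN)$. It is invariant under the translations $U_s=e^{s\partial_x}$, and $\|\partial_x\|\le N$ on it.

Let $\DD_b$ be the channel that measures $x$, discards ${\cal F}$, applies $e^{\max(b-x,0)\LL}$ and discards $x$. For $0\le s\le8$,
\begin{equation}
\DD_b\,\Ad_{U_sg}=\int\phi(y)^2e^{\max(y,\,s+b)\LL}dy,\qquad\text{which equals }e^{(s+b)\LL}\text{ if }s+b\ge1 .
\label{decode}
\end{equation}
Also $g^\dagger U_sg=0$ for $1\le s\le8$, because the supports are disjoint. Both statements hold for $\tilde g$ up to $O(e^{-N/32})$.

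Take two copies $\WW_1,\WW_2$ of $\WW$, for the first cycle and for the later cycles. We define two channels on $\WW'=\WW_1\oplus\WW_2$, each of which begins by measuring the copy. The channel $\RR'$ acts as $\Ad_{\tilde g^\dagger}+\DD_0\Ad_{\one-\tilde g\tilde g^\dagger}$ on $\WW_1$ and as $\DD_1$ on $\WW_2$. The channel ${\cal C}$ applies $\DD_{-1}$ on $\WW_1$ or $\DD_0$ on $\WW_2$, and then encodes the result in $\WW_2$ by $\tilde g$.

\medskip
{\em 2. The timer.--}
The channel ${\cal C}$ has a Stinespring isometry with $q=O(\log(dN))$ environment qubits, and $q<N$ by the choice of $C_0$. Introduce stages $a=0,\dots,N-1$, read cyclically, with spaces $\WW'_a=\WW'\otimes(\CC^2)^{\otimes\max(q-a,0)}$. Define isometries $W_a:\WW'_a\to\WW'_{a+1}\otimes\CC^2$ as follows. For $a<q$, $W_a$ moves one environment qubit to the last factor. For $q\le a<N-1$, it appends $|0\rangle$. For $a=N-1$, it applies the Stinespring isometry of ${\cal C}$ and appends $|0\rangle$.

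On $\VV=(\bigoplus_a\WW'_a)\otimes{\rm span}\{|{\downarrow}\rangle,|{\uparrow}\rangle\}$, with $\kappa=1/\tau=3N/2$, set
\[
F=\partial_x-\frac{i\kappa}4\big(|{\uparrow}\rangle\langle{\downarrow}|+|{\downarrow}\rangle\langle{\uparrow}|\big)-\frac\kappa2|{\uparrow}\rangle\langle{\uparrow}|,\qquad
c_j=\sqrt\kappa\sum_a\langle j|W_a\otimes|{\downarrow}\rangle\langle{\uparrow}|\quad(j=0,1).
\]
Let $I$ encode by $\tilde g$ in $\WW_1$, at stage $0$, with the environment qubits in $|0\rangle$ and the last factor in $|{\downarrow}\rangle$. Let $\RR_0$ project on $|{\downarrow}\rangle$, discard the stage and the environment qubits, and apply $\RR'$. Then $\RR=\RR_0+\tau\RR_0\JJ$ is a channel and satisfies the hypotheses of Proposition 1. We obtain a simulator with two damped qubits, strength $O(N)$ and $O(\log(dN))$ memory qubits.

\medskip
{\em 3. The error.--}
At a time $s$ after a jump, the no-jump amplitude of $|{\uparrow}\rangle$ is $-i(\kappa s/4)e^{-\kappa s/4}$. The durations of the stages are therefore independent of each other and of the input. Each has a Gamma distribution with shape $3$ and mean $6/\kappa=4/N$. Conditioned on the jump times, the state on $\WW'$ evolves by $U_s$, interrupted by ${\cal C}$ at the end of each cycle of $N$ stages. It is read out by $\RR'$, except in the last stage, where the readout is a convex combination of $\RR'$ and $\RR'{\cal C}$.

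Call a cycle \emph{good} if its first $N-1$ stages last at least $2$ and the whole cycle lasts at most $8$. By Chernoff's bound, a cycle fails to be good with probability $O(e^{-cN})$. The first $\lfloor t/2\rfloor+1$ cycles are thus all good, and then cover $[0,t]$, except with probability $O((1+t)e^{-cN})$.

On this event, (\ref{decode}) describes the evolution up to $O(e^{-N/32})$ per cycle. During the first cycle, the readout at $t\ge1$ is $e^{t\LL}\rho$. If this cycle lasts $s_1$, it ends by encoding $e^{(s_1-1)\LL}\rho$ in $\WW_2$. Each later cycle of duration $s$ applies $e^{s\LL}$ to the encoded state. At any age $s$ of such a cycle, the readout applies $e^{(s+1)\LL}$ to the encoded state. In the last stage of any cycle the age is at least $2$, so $\RR'{\cal C}$ and $\RR'$ give the same result. In every case the exponents add up to $t$. Hence
\[
\epsilon(t)=O\big((1+t)e^{-c'N}\big)\qquad(t\ge1).
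\]

For $t\le1$ we may assume $\gamma\le1$, since otherwise the claim is trivial. Up to $O(e^{-c'N})$, the channel $\EE_t$ equals $\Ad_{g^\dagger U_tg}+\DD_0\Ad_{(\one-gg^\dagger)U_tg}$. The vacuum component of $Y(x)$ is $\one+O(\gamma)$, and the rest has norm $O(\sqrt\gamma)$. Also, $\DD_0$ is within $O(\gamma)$ of a partial trace, which removes the cross terms between these two parts. Both summands are therefore multiples of $\id$ plus $O(\gamma)$. Their sum preserves the trace, so it is $\id+O(\gamma)=e^{t\LL}+O(\gamma)$.

Choosing $N$ to be a large multiple of $\gamma+\log(dT/\epsilon)$ and restoring the units gives (\ref{uniform}). $\hfill\Box$

\section{Appendix D: Proof of Proposition 4}

Let $\psi$ attain $\mu$. Put $f(t)=\langle\psi|(\EE_t-e^{t\LL})(|\psi\rangle\langle\psi|)|\psi\rangle$ and $\beta=\max(\gamma,2\Lambda)$. The initial state is a product and the damping acts only on the ancillas, so the derivative of $\EE_t$ at $t=0$ is a commutator. Hence $f'(0)=\mu$. Both semigroups are contractive and their generators have norm at most $\beta$, so $|f^{(k+1)}(t)|\le2\beta^{k+1}$ for $t\ge0$.

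Suppose that $|f|\le\epsilon$ on $[t_0,t_0+\Delta]$. On this interval, the degree-$k$ Taylor polynomial of $f$ at $0$ is bounded by $\epsilon+2(\beta(t_0+\Delta))^{k+1}/(k+1)!$. We use the following extremal property of the Chebyshev polynomial $T_k$ \cite{Rivlin}: if a real polynomial $p$ of degree at most $k$ has $|p|\le1$ on $[-1,1]$, then $|p'(y)|\le|T_k'(y)|$ for real $|y|\ge1$. When the interval is mapped onto $[-1,1]$, the origin goes to $|y|=1+2t_0/\Delta=\cosh u$, with $u\le2\sqrt{t_0/\Delta}$. Since $T_k'(\cosh u)\le k^2e^{ku}$, for every $k\ge1$ we obtain
\[
\mu\le\frac{2k^2}\Delta\,e^{2k\sqrt{t_0/\Delta}}\Big[\epsilon+2\Big(\frac{e\beta(t_0+\Delta)}{k+1}\Big)^{k+1}\Big].
\]

For a), take $\Delta=t_0$ and $k=\lfloor\frac13\ln(1/\epsilon)\rfloor$. If $\beta t_0\le k/(2e^4)$, the bracket is at most $3\epsilon$, and so $\mu t_0\le6k^2\epsilon^{1/3}$. This is false for small $\epsilon$. Thus $\beta t_0>k/(2e^4)$, and for small $\epsilon$ this also forces $\beta=2\Lambda$.

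For b), take $t_0=0$, $k=\lceil\ln(1/\epsilon)\rceil$ and $\Delta=k/(e^2\beta)$. The bracket is at most $2\epsilon$, so $\mu\le8e^2k\Lambda\epsilon$. $\hfill\Box$

\end{document}
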